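\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\f}[1]{{\mathfrak #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbf G}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Pluriclosed solvable Lie groups]{The structure of pluriclosed solvable Lie groups and the $2$-step property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simply connected solvable Lie group with a left-invariant pluriclosed structure fibres holomorphically over a homogeneous bounded domain, and that the fibre is a modification of a $2$-step nilpotent group. The complex structure is arbitrary and the group need not be unimodular. We then prove, without assuming solvability, that a simply connected homogeneous pluriclosed manifold of a unimodular group is Chern--Ricci flat exactly when it is equivariantly biholomorphic to a $2$-step nilpotent group.
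\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Hermitian metric, with fundamental form $\omega$, on a complex manifold $(M,J)$. One calls $g$ {\em pluriclosed}, or {\em SKT}, when $\del\delbar\omega=0$, or equivalently when the torsion $3$-form $T^B$ of the Bismut connection is closed. For a left-invariant structure on a Lie group with Lie algebra $\g$ this form is
\begin{equation}\label{torsion}
T^B(x,y,z)=-g([Jx,Jy],z)-g([Jy,Jz],x)-g([Jz,Jx],y).
\end{equation}

Several results say that the pluriclosed condition forces $\g$ to be $2$-step nilpotent (a term which, for us, includes abelian algebras). Fino, Tardini and Vezzoni \cite{FTV} proved this when $\g$ is unimodular and $J$ is {\em abelian}, that is, when the subalgebra $\g^{1,0}$ of $\g^\C$ is abelian. Arroyo and Nicolini \cite{AN} proved it when $\g$ is nilpotent. Recently Fusi and Gentili \cite{FG} proved it when $\g$ is unimodular, completely solvable, $2$-step solvable and Chern--Ricci flat. Without the last assumption they showed that $\g$ is a semidirect product of $\f{aff}(\R)^p$ and a nilpotent ideal. Other classes of solvable algebras are treated in \cite{FOU,FS,BF}.

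We describe all solvable pluriclosed groups, and we determine when the $2$-step conclusion holds. The answer is stated in terms of modifications, in the sense of \cite{Do,GW}. Let $(\g,J,g)$ be a Hermitian Lie algebra. Let $x\mapsto D_x$ be a linear map whose values are commuting skew-Hermitian derivations, and which vanishes on $\g^1=[\g,\g]$ and on all vectors $D_xy$. Then
$$
[x,y]+D_xy-D_yx
$$
is a Lie bracket, called a {\em modification} of $\g$. The new algebra is the graph of $D$ in $\g\rtimes{\rm Der}(\g)$. Its simply connected group acts simply transitively, by holomorphic isometries, on that of $\g$. So a modification changes the group but not the Hermitian manifold.

\begin{theorem}\label{main}
Let $G$ be a simply connected solvable Lie group with a left-invariant complex structure $J$ admitting a left-invariant pluriclosed metric. There is a closed connected subgroup $F$, with $J$-invariant Lie algebra $\f f$, such that:
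\begin{enumerate}
\item $B=G/F$ is a homogeneous bounded domain and $G\to B$ is holomorphic;
\item $(\f f,J)$ is a modification of a $2$-step nilpotent pluriclosed Lie algebra.
\end{enumerate}
Moreover, $(G,J)$ is biholomorphic to $B\times\C^k$, where $2k=\dim F$.
\end{theorem}

This is a pluriclosed analogue of the Vinberg--Gindikin fibration of homogeneous K\"ahler manifolds, obtained in \cite{Do} for solvable groups and in \cite{DN} in general. In the K\"ahler case the fibre of a solvable group is flat.

Our second result assumes no solvability and allows isotropy. Recall that all invariant Hermitian metrics on a homogeneous complex manifold have the same Chern--Ricci form $\rho$.

\begin{theorem}\label{main2}
Let a connected Lie group $G$ act effectively and transitively by biholomorphisms on a simply connected complex manifold $M$, with compact isotropy $K$. If $M$ has an invariant pluriclosed metric, the following are equivalent:
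\begin{enumerate}
\item[(i)] $G$ is unimodular and $\rho=0$;
\item[(ii)] $M$ is biholomorphic to $\C^n$;
\item[(iii)] $M$ is biholomorphic to a simply connected $2$-step nilpotent Lie group $N$ with a left-invariant pluriclosed structure, in such a way that $G\subseteq N\rtimes C$ for a compact group $C$ of holomorphic isometric automorphisms of $N$.
\end{enumerate}
\end{theorem}

The next corollary contains the theorems of \cite{FTV} and \cite{AN}, the second of which is used in our proof. Part (a) replaces the abelian hypothesis of \cite{FTV} by a necessary and sufficient one, and part (b) removes unimodularity. For (b), compare \cite[Corollary 5.7]{FS}, where $\g^1$ is totally real, and the decomposition in \cite[Theorem A]{FG}.

\begin{cor}\label{algebra}
Let $(\g,J)$ be any Lie algebra with a complex structure admitting a pluriclosed inner product.
\begin{enumerate}
\item[(a)] $\g$ is $2$-step nilpotent if and only if it is unimodular and $\g^{1,0}$ is nilpotent.
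\item[(b)] If $J$ is abelian, then $\g=\f{aff}(\R)^p\oplus\f n$, a direct sum of $J$-invariant ideals, with $\f n$ $2$-step nilpotent.
\end{enumerate}
\end{cor}

\begin{cor}\label{compact}
Let $Y$ be a compact complex manifold with a Hermitian metric whose lift to the universal cover has a transitive group of holomorphic isometries. If $Y$ admits some pluriclosed metric, the following are equivalent: the first Bott--Chern class of $Y$ vanishes; the universal cover of $Y$ is $\C^n$; a finite cover of $Y$ is a $2$-step nilmanifold with an invariant complex structure.
\end{cor}

Finally, unimodularity alone gives no bound on the number of steps.

\begin{theorem}\label{main3}
For every $m\geq1$ there is a unimodular completely solvable Lie group with a left-invariant pluriclosed structure whose nilradical has nilpotency step at least $2m-1$. The derived length of these groups tends to infinity with $m$.
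\end{theorem}

\section{Proof of Theorem \ref{main}: the base}\label{base}

In this section and the next, $G$ is simply connected and solvable, of dimension $2n$. Let $\GG$ be the simply connected group of $\g^\C$, and let $Q,\bar Q$ be its connected subgroups with Lie algebras $\g^{1,0},\g^{0,1}$. Connected Lie subgroups of $\GG$ are closed and simply connected. The orbit map $G\to X_0=\GG/\bar Q$ is a local biholomorphism (Snow's map, see \cite{Sn,Ka}).

Fix a complete flag of ideals $\f a_i$ of $\g^\C$. Let $\g^{0,1}=\f l_0\subset\dots\subset\f l_n=\g^\C$ be the distinct subalgebras of the form $\g^{0,1}+\f a_i$, and put $X_j=\GG/L_j$, where $L_j$ is the connected subgroup of $\f l_j$. Let $i$ be minimal with $\f l_j=\g^{0,1}+\f a_i$. The vector group $\f a_i/\f a_{i-1}$ makes $X_{j-1}\to X_j$ a principal $\C$-bundle. By descending induction these bundles are trivial. Hence
$$
X_{j-1}=X_j\times\C,\qquad X_0=\C^n,
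$$
and $\GG$ acts by affine maps between the fibres.

We call $(\g,J)$ {\em complete} if $\g\cap\Ad_a\g^{0,1}=0$ for all $a\in\GG$. This means that all $G$-orbits in $X_0$ are open, i.e. $\GG=G\bar Q$. In that case $(G,J)=X_0=\C^n$. Completeness passes to $J$-invariant subalgebras.

If $f\colon G\to\R$ is a homomorphism and $\tau=df$, the Levi form of $f$ is $-d(\tau\circ J)(x,Jx)=\tau(J[x,Jx])$. Therefore $-e^{-\epsilon f}$ is plurisubharmonic, for $\epsilon>0$, as soon as
\begin{equation}\label{levi}
\tau(J[x,Jx])\geq\epsilon\big(\tau(x)^2+\tau(Jx)^2\big),\qquad x\in\g.
\end{equation}

\begin{lemma}\label{liouville}
Let $(\g,J)$ be complete. Let $V$ be a real $\g$-module with a complex structure $J$ such that $\g^{0,1}V^{0,1}\subseteq V^{0,1}$. Suppose that a $2$-form $\sigma$ on $V$ has type $(1,1)$ for all $\gamma J\gamma^{-1}$, $\gamma\in G$, and is positive for $J$. Then $\g$ acts $J$-linearly on $V$.
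\end{lemma}
\begin{proof}
Since $G$ is connected, $\sigma$ is positive for every $\gamma J\gamma^{-1}$. Since $\GG=G\bar Q$, the holomorphic map $a\mapsto aV^{0,1}$ sends $\GG$ into the Siegel space of complex structures compatible with $\sigma$. This is a bounded domain, so the map is constant.
\end{proof}

For $r>0$ consider the contractible domain
$$
\Omega_r=\{(z,w)\in\C^2:\ |z|<r,\ |\re w|<r,\ -|z|^2<\im w<r\}.
$$
A {\em concave end} of a complex manifold $M$ is a holomorphic map $\Phi\colon\Omega_r\to M$ such that $\Phi(0,w)$ leaves every compact set as $w$ tends to any point of $(-r,r)$. The use of areas of discs in the next proof goes back to Ivashkovich \cite{Iv}.

\begin{lemma}\label{noend}
A homogeneous pluriclosed Hermitian manifold has no concave end.
\end{lemma}
\begin{proof}
Let $\Phi$ be a concave end, and let $g_{z\bar z},g_{z\bar w},\dots$ be the coefficients of $\Phi^*\omega$. Take a cut-off function $\eta(z)\geq0$, equal to $1$ for $|z|\leq r/2$ and to $0$ for $|z|\geq3r/4$. Fix $0<\delta<\min(r,r^2/4)$. On the half-disc $\{|w|<\delta,\ \im w>0\}$ set
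$$
a(w)=\int\eta(z)\,g_{z\bar z}(z,w)\,d{\rm vol}(z)\geq0.
$$
The pluriclosed equation reads
$$
\del_w\del_{\bar w}g_{z\bar z}=\del_z\del_{\bar w}g_{w\bar z}+\del_{\bar z}\del_wg_{z\bar w}-\del_z\del_{\bar z}g_{w\bar w}.
$$
After integrating by parts in $z$, the Laplacian of $a$ involves only the compact subset $\{r/2\leq|z|\leq3r/4,\ |w|\leq\delta\}$ of $\Omega_r$. So $a-c|w|^2$ is superharmonic for some constant $c$.

By homogeneity and Lelong's inequality there are $\epsilon,c'>0$ with the following property: an analytic disc through a point $p$, whose boundary avoids the $\epsilon$-ball around $p$, has area at least $c'$ in that ball. As $w$ tends to a point of $(-\delta,\delta)$, the boundaries of the discs $\Phi(\{|z|\leq r/2\},w)$ stay in a compact set, while their centres go to infinity. The metric is complete, so their areas tend to infinity. Thus $a-c|w|^2$ is bounded below and tends to $+\infty$ along the diameter. Comparison with multiples of the harmonic measure of the diameter gives $a\equiv+\infty$, a contradiction.
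\end{proof}

\begin{lemma}\label{tower}
Let $(\g,J)$ admit a pluriclosed inner product. Then $G\to X_0$ is injective, and there are finitely many homomorphisms $f_j\colon G\to\R$, satisfying \eqref{levi} with $\epsilon=1$, whose common kernel is closed in $X_0$.
\end{lemma}
\begin{proof}
Let $G_j\subseteq G$ be the connected subgroup with Lie algebra $\g\cap\f l_j$. The simply connected manifold $M_j=G/G_j$ covers an open orbit in $X_j$, which gives it a complex structure, and $M_0=(G,J)$. Pull the bundle $X_{j-1}\to X_j$ back to $M_j$. Then $M_{j-1}$ is the universal cover of an open $G$-orbit $O_j\subseteq M_j\times\C$.

A fibre of $O_j$ is an open orbit of a connected group of complex affine maps of $\C$. If the translations in this group form a plane, the orbit is $\C$. If they form a line, the linear parts are real and the orbit is $\C$ or a half-plane. If they are discrete, the group is abelian and fixes a point, and the orbit is a punctured plane.

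Assume that $M_{j-1}$ has no concave end, which is true for $j=1$ by Lemma \ref{noend}. We examine the three possibilities.

\smallskip
{\em Punctured planes do not occur.} Otherwise the complement of $O_j$ is the graph $\Sigma$ of a real-analytic function $h\colon M_j\to\C$. If $h$ were holomorphic, all the vector fields induced by $\g^\C$ would be tangent to $\Sigma$. This is impossible because $\GG$ is transitive on $X_{j-1}$. So there is a small complex curve $Z\subseteq M_j$ along which $\delbar h\neq0$, and $\Sigma$ meets $Z\times\C$ in a totally real, real-analytic surface. In suitable local holomorphic coordinates this surface is $\{z\in\R,\ \im w=-z^2\}$. It misses $\Omega_r$ and contains the points $(0,s)$, $s\in\R$. For small $r$ the inclusion $\Omega_r\to O_j$ lifts to a concave end of $M_{j-1}$, a contradiction.

\smallskip
{\em Planes.} Here $M_{j-1}=M_j\times\C$. A concave end of $M_j$ would lift to one of $M_{j-1}$, so $M_j$ has none.

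\smallskip
{\em Half-planes.} Here
$$
M_{j-1}=O_j=\{(p,\zeta)\in M_j\times\C:\ \im(e^{i\theta(p)}\zeta)>h(p)\},
$$
with $\theta,h$ real-valued and real-analytic. For every small complex curve $Z\subseteq M_j$, the boundary of $O_j$ in $Z\times\C$ is pseudoconvex. Indeed, at a point where the Levi form is negative, normal coordinates \cite[Theorem 4.2.6]{BER} represent the domain as $\im w>-|z|^2\psi(z,\bar z,\re w)$ with $\psi(0)>0$. Rescaling $z$ we may assume $\psi(0)>1$, and this gives a concave end.

It follows that $\theta$ is pluriharmonic. To see this, take a coordinate $z$ on $Z$. Multiplying $\zeta$ by a holomorphic unit, arrange that $\theta=c|z|^2+O(|z|^3)$. At $z=0$ the complex Hessian of the defining function $h-\im(e^{i\theta}\zeta)$ is $(h_{z\bar z}-c\re\zeta)|dz|^2$. On the boundary $\re\zeta$ is arbitrary, so $c=0$.

Since $M_j$ is simply connected, $\theta=\im u$ with $u$ holomorphic. Replacing $\zeta$ by $e^u\zeta$ we get
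\begin{equation}\label{half}
M_{j-1}=\{\im\zeta>h_j\},
\end{equation}
and the same computation shows that $h_j$ is plurisubharmonic.

Suppose that $\Phi\colon\Omega_r\to M_j$ is a concave end. A point $(z_0,w_0)\in\Omega_r$ near the origin is the centre of the disc
$$
\{(z,\,w_0-2i\bar z_0(z-z_0)):\ |z-z_0|\leq r/2\}.
$$
On this disc $\im w+|z|^2=\im w_0+|z_0|^2+|z-z_0|^2$. So these discs lie in $\Omega_r$, and their boundaries lie in a fixed compact subset. By the maximum principle, $h_j\circ\Phi<c$ on some $\Omega_{r'}$ for a constant $c$. Then $(\Phi,ic)$ is a concave end of $M_{j-1}$, a contradiction. Again $M_j$ has no concave end.

\smallskip
By induction, $M_{j-1}=O_j$ for all $j$. As $M_n$ is a point, each $M_j$ is an open subset of $X_j$. For each step of type \eqref{half} put $p_j=\im\zeta-h_j$. An element $\gamma\in G$ acts on the fibres by $\zeta\mapsto a(p)\zeta+b(p)$ with $a$ holomorphic. It preserves the family of upper half-planes, so $a$ is a positive constant and $p_j\circ\gamma=a\,p_j$. Regard $p_j$ as a function on $G$. Then $f_j=-\log(p_j/p_j(e))$ is a homomorphism, and it satisfies \eqref{levi} with $\epsilon=1$ because $-p_j$ is plurisubharmonic.

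Finally, let a sequence in $\bigcap\ker f_j$ converge in $X_0$. If its projection to $X_j$ converges in $M_j$, then its projection to $X_{j-1}$ converges in $M_j\times\C$. The limit lies in $M_{j-1}$, since in case \eqref{half} the function $p_j$ is a positive constant along the sequence. By descending induction the sequence converges in $G$.
\end{proof}

\begin{prop}\label{fibration}
Let $(\g,J)$ admit a pluriclosed inner product. There is a complete $J$-invariant subalgebra $\f f$ such that $B=G/F$ is a homogeneous bounded domain, $G\to B$ is holomorphic, and $G$ is biholomorphic to $B\times F$. In particular, if $(G,J)$ is biholomorphic to $\C^n$, then $(\g,J)$ is complete.
\end{prop}
\begin{proof}
Put $f=\sum f_j$, $\tau=df$ and $\sigma(x,y)=\tau(J[x,y])$. Then $\sigma$ is a closed semipositive $(1,1)$-form, so $\f f=\ker\sigma$ is a $J$-invariant subalgebra. By \eqref{levi}, all the $f_j$ vanish on its connected subgroup $F$. Hence $F$ is closed in $X_0$. It is also open in the orbit of the complexified subgroup $\mathbf F$ through the base point, so it is the whole orbit. Thus $\f f$ is complete.

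The action of $\f f$ on $\g/\f f$ preserves $\sigma$. By Lemma \ref{liouville} it is $J$-linear, which means that $\f p=\g^{0,1}+\f f^\C$ is a subalgebra. Let $P$ be its connected subgroup. The fibre $P/\bar Q$ of $X_0\to\GG/P$ contains $F$ as an open and closed subset, so it equals $F$. Therefore $B=G/F$ is an open subset of $\GG/P$, and $G$ is its full preimage in $X_0$. As for $X_0$, the quotient $\GG/P$ is a complex Euclidean space. By Grauert's Oka principle the bundle $X_0\to\GG/P$ is trivial, so $G\cong B\times F$.

The function $f$ descends to a strictly plurisubharmonic function on $B$, and it satisfies \eqref{levi} for some $\epsilon>0$. So $\exp(-e^{-\epsilon f/2})$ is bounded and strictly plurisubharmonic on $B$. A manifold carrying such a function is Kobayashi hyperbolic \cite{Si}, and a homogeneous hyperbolic manifold is a homogeneous bounded domain \cite{Na}. If $G\cong\C^n$, then $B$ is a point and $\f f=\g$.
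\end{proof}

\section{Proof of Theorem \ref{main}: the fibre}

Throughout this section $(\g,J)$ is solvable and complete, and $g$ is a pluriclosed inner product. We use the following known facts. If $\f n$ is a nilpotent pluriclosed Lie algebra, its center $\f z$ is $J$-invariant \cite{EFV} and $[\f n,\f n]\subseteq\f z$ \cite{AN}. The equation $dT^B(u,Ju,v,Jv)=0$ then becomes
\begin{equation}\label{nil}
2g([u,Ju],[v,Jv])=|[u,v]|^2+|[u,Jv]|^2+|[Ju,v]|^2+|[Ju,Jv]|^2.
\end{equation}

The first lemma refines a trace computation of \cite{AN}.

\begin{lemma}\label{abelian}
Let $V$ be a $J$-invariant abelian ideal. For all $x\in\g$ the map $A_x=\ad_x|_V$ is skew-Hermitian, and $T^B(x,V,V)=0$.
\end{lemma}
\begin{proof}
Put $E_x=A_xJ+JA_x^t$ and $\tau(x)=\tr A_x$. Then $E_x$ is skew-symmetric and $\tr(JE_x)=-2\tau(x)$. By \eqref{torsion}, $T^B(x,v,w)=-g(E_{Jx}v,w)$ for $v,w\in V$. The equation $dT^B(x,Jx,v,w)=0$ therefore reads
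$$
E_{J[x,Jx]}=E_xA_x+A_x^tE_x+E_{Jx}A_{Jx}+A_{Jx}^tE_{Jx}.
$$
Multiplying by $J$ and taking traces we obtain
\begin{equation}\label{trace}
2\tau(J[x,Jx])=|E_x|^2+|E_{Jx}|^2.
\end{equation}
Since $4\tau(x)^2\leq|E_x|^2\dim V$, the character $\tau$ satisfies \eqref{levi} for some $\epsilon>0$. Negative plurisubharmonic functions on $G=\C^n$ are constant, so $\tau=0$. By \eqref{trace}, $E_x=0$ for all $x$. Hence $T^B(x,V,V)=0$ and $A_x$ preserves $\omega|_V$. By Lemma \ref{liouville}, $A_x$ also commutes with $J$.
\end{proof}

\begin{lemma}\label{nilideal}
If $\f n$ is a $J$-invariant nilpotent ideal, every $\ad_x|_{\f n}$, $x\in\g$, has purely imaginary spectrum.
\end{lemma}
\begin{proof}
Lemma \ref{abelian} applies to the center $\f z$ of $\f n$, so it remains to consider $V=\f n/\f z$. For $u,v\in\f n$ and $\zeta\in\f z$ we have $T^B(u,v,\zeta)=-g([Ju,Jv],\zeta)$. Since $T^B(x,\f z,\f z)=0$, the equation $dT^B(x,u,v,\zeta)=0$ reduces to
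$$
T^B([x,u],v,\zeta)+T^B(u,[x,v],\zeta)+T^B(u,v,[x,\zeta])=0.
$$
As $\ad_x$ is skew-symmetric on $\f z$, this says that $(u,v)\mapsto[Ju,Jv]$ is a $\g$-equivariant map $\Lambda^2V\to\f z$. So
$$
b(u,v)=[u,v]+[Ju,Jv]
$$
is equivariant. It has type $(1,1)$ for $J$, hence for all $\gamma J\gamma^{-1}$, $\gamma\in G$. Let $\xi=\sum[e_i,Je_i]$, where $\{e_i\}$ is a basis of $\f n$. By \eqref{nil}, the form $\sigma=g(b(\cdot,\cdot),\xi)$ is positive on $V$. Lemma \ref{liouville} shows that $G$ acts $J$-linearly on $V$. Then $u\mapsto|[u,Ju]|$ is a $G$-invariant homogeneous function, positive on $V\setminus\{0\}$. So $G$ acts on $V$ with bounded orbits.
\end{proof}

Let $K$ be a compact connected group, possibly trivial, of automorphisms of $(\g,J,g)$. By the {\em roots} of $\g$ we mean the weights of the adjoint representation of $\g^\C$ given by Lie's theorem. They are finitely many characters of $\g^\C$, so $K$ fixes each of them. We need the derivations of the usual nilshadow construction, in a form adapted to $J$.

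\begin{lemma}\label{grading}
There is a $K$-invariant Lie algebra grading $\g^\C=\bigoplus\g_\alpha$, indexed by the roots, with $\overline{\g_\alpha}=\g_{\bar\alpha}$ and $\g_\alpha\subseteq(\g^1)^\C$ for $\alpha\neq0$, such that the derivations $D_x$ defined by $D_x|_{\g_\alpha}=\alpha(x)\,{\rm Id}$ have the following properties.
\begin{enumerate}
\item[(a)] For $x\in\g$ there is $x'\in\g\cap\g_0$ such that $\alpha(x')=\alpha(x)$ for all roots and $D_x$ is the semisimple part of $\ad_{x'}$.
\item[(b)] There is $z\in\g^{1,0}$ such that $D_z$ is the semisimple part of $\ad_z$, and roots which agree at $z$ agree on $\g^{1,0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fixed subalgebra $\f e=\g^K$ is $J$-invariant, hence complete. Let $\f c$ be a Cartan subalgebra of $\f e^\C$, so that $\f e^\C=\f c+[\f e,\f e]^\C$. By averaging over $K$, a $K$-invariant character of $\g^\C$ is determined by its restriction to $\f c$. So the generalized weight spaces of $\f c$ in $\g^\C$ form a $K$-invariant grading indexed by the roots. If $\f c=\bar{\f c}$, it has all the stated properties except possibly (b). For (a), average $x$ over $K$ and take $x'\in\f c\cap\g$ congruent to the result modulo $[\f e,\f e]$.

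Averaging again, we find $z\in\f e^{1,0}$ which separates the distinct restrictions of the roots to $\g^{1,0}$. The generalized kernel $\f e_z$ of $\ad_z$ in $\f e^\C$ contains a Cartan subalgebra $\f c$ of $\f e^\C$ \cite[Theorem 15.3]{Hu}. The generalized $\lambda$-eigenspace of $\ad_z$ in $\g^\C$ is an $\f e_z$-module, and its weights are restrictions of roots with $\alpha(z)=\lambda$. So it is contained in $\bigoplus_{\alpha(z)=\lambda}\g_\alpha$, and equality holds by dimension. This gives (b) for $\f c$.

All Cartan subalgebras of $\f e^\C$ are conjugate under its group $\mathbf E$. By completeness $\mathbf E=Q_{\f e}E$, where $Q_{\f e}$ and $E$ correspond to $\f e^{1,0}$ and $\f e$. Conjugating $z$ and $\f c$ by an element of $Q_{\f e}$, we can therefore achieve $\f c=\bar{\f c}$.
\end{proof}

The $D_x$, $x\in\g$, are real, commute with each other and with $K$, map $\g$ into $\g^1$, and vanish for $x\in\g^1$. By (a), $D_x$ preserves a complete flag of ideals of $\g^\C$ and has the same diagonal entries as $\ad_x$. By (b) we have:
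\begin{itemize}
\item[$(*)$] if any two roots which agree on $\g^{1,0}$ also agree at $x\in\g$, then $D_x$ is a polynomial in $\ad_z$, and so it commutes with $J$.
\end{itemize}

\begin{prop}\label{fibre}
The roots are purely imaginary on $\g$, and all the $D_x$ commute with $J$. Let $g'$ be the average of $g$ over the torus which they generate. Then the bracket $[x,y]-D_xy+D_yx$ defines a $2$-step nilpotent pluriclosed Lie algebra $(\f n,J,g')$, on which $K$ acts by automorphisms and of which $\g$ is a modification.
\end{prop}
\begin{proof}
Put $\g^1_J=\g^1+J\g^1$, and let $x=u+Jv$ with $u,v\in\g^1$. Every root satisfies $\alpha(x)=\alpha(Jv+iv)$, and $Jv+iv\in\g^{1,0}$. By $(*)$, $D_x$ commutes with $J$. So the real parts of its eigenvalues define a $J$-invariant grading $\g=\bigoplus_{\lambda\in\R}\g(\lambda)$. Suppose that some $\lambda\neq0$ occurs, and choose $|\lambda|$ maximal. Then $\g(\lambda)$ is a $J$-invariant abelian ideal of the complete pluriclosed algebra $\g(0)\oplus\g(\lambda)$. The element $x'\in\g(0)$ of Lemma \ref{grading} acts on it with eigenvalues of real part $\lambda$, against Lemma \ref{abelian}. Hence the roots are purely imaginary on $\g^1_J$.

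The $D_x$, $x\in\g^1_J$, thus generate a torus of automorphisms of $(\g,J)$. The average of $g$ over this torus is pluriclosed. Let $\Pi\colon\g\to\g^1_J$ be a linear projection, and let $\g'$ be the modification of $\g$ by $x\mapsto-D_{\Pi x}$. It is solvable and pluriclosed and its group is biholomorphic to $\C^n$, so it is complete by Proposition \ref{fibration}. Its adjoint maps take values in $\g^1$, and on $\g^1$ we have $\ad'_x=\ad_x-D_{\Pi x}$. The eigenvalues of this map include the numbers $\alpha(x-\Pi x)$ for all roots $\alpha\neq0$, and the others are zero. In particular $\g^1_J$ is a nilpotent ideal of $\g'$. By Lemma \ref{nilideal}, $\alpha(x-\Pi x)$ is purely imaginary. So the roots are purely imaginary on all of $\g$.

If a difference $\beta$ of two roots vanishes on $\g^{1,0}$, then $\beta(x)=i\beta(Jx)$ is both real and imaginary, so $\beta=0$. By $(*)$, every $D_x$ commutes with $J$. The averaged inner product $g'$ is pluriclosed and $K$-invariant. The modification $\f n$ of $\g$ by $-D$ is nilpotent by Engel's theorem, since its adjoint maps take values in $\g^1$ and restrict there to $\ad_x-D_x$. By \cite{AN} it is $2$-step nilpotent. Finally, $K$ and the $D_x$ preserve its bracket, and modifying $\f n$ by $D$ gives back $\g$.
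\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Take $\f f$ as in Proposition \ref{fibration}. It is complete and pluriclosed, so $F\cong\C^k$, and Proposition \ref{fibre} applies to it.
\end{proof}

\begin{rem}{\rm
The fibres of $G\to B$ are the common level sets of the bounded holomorphic functions, so $F$ is unique. Also, $(G,J)$ is Stein. Hasegawa had conjectured this for all unimodular solvable groups. His conjecture holds for nilpotent groups \cite{HRSTW}, but Kanda \cite{Ka} gave a counterexample admitting a lattice. Theorem \ref{main} proves it in the pluriclosed case.
}\end{rem}

\section{Proof of Theorem \ref{main2}}

Let $M=G/K$ be as in the theorem; $K$ is connected. Choose a reductive decomposition $\g=\f k\oplus\f m$ and extend $J$ by zero on $\f k$. Then $\f q=\f k^\C\oplus\f m^{1,0}$ is a subalgebra. Let $\GG$ be the simply connected group of $\g^\C$, and let $G_0,Q,\bar Q$ be its connected subgroups with Lie algebras $\g,\f q,\bar{\f q}$. The Killing form $\kappa$ of $\g$ is negative definite on $\f k$. Put
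$$
\phi(x)=\tr(J\ad_x).
$$
By Koszul's formula \cite{Ko}, $\rho=0$ if and only if $\phi(x)=\tr\ad_{Jx}$ for all $x\in\g^1$. So (i) implies $\phi(\g^1)=0$.

\begin{lemma}\label{factor}
If $\phi(\g^1)=0$, then $\GG=\bar QQ=G_0Q$.
\end{lemma}
\begin{proof}
The form $\chi=\tr\ad-i\phi$ is a character of $\g^\C$. Let $e^\chi$ be the corresponding character of $\GG$. We have $1-iJ=2\,{\rm pr}_{\f m^{1,0}}+{\rm pr}_{\f k^\C}$, and $\tr({\rm pr}_{\f k}\ad_x)=0$ for all $x$. Hence
\begin{equation}\label{chi}
\chi(x)=2\tr(\ad_x|_{\f q})\quad(x\in\f q),\qquad
\chi(x)=2\tr(\ad_x|_{\g^\C/\bar{\f q}})\quad(x\in\bar{\f q}).
\end{equation}
For $a\in\GG$ let $\Delta(a)$ be the determinant, in a fixed basis, of the symmetric bilinear form
$$
\big((z,\lambda),(z',\lambda')\big)\mapsto\kappa(z,z')+\lambda(\Ad_az')+\lambda'(\Ad_az)
$$
on $\f q\oplus(\g^\C/\bar{\f q})^*$. Since $\kappa$ is nondegenerate on $\f q\cap\bar{\f q}=\f k^\C$, we have $\Delta(e)\neq0$. By \eqref{chi}, $\Delta=\Delta(e)e^\chi$ on $\bar QQ$. This set contains a neighbourhood of $e$, so the identity holds on $\GG$, and $\Delta$ has no zeros. Hence $\Ad_a\f q+\bar{\f q}=\g^\C$ for all $a$. It follows that $\Ad_a\f q+\overline{\Ad_a\f q}=\g^\C$, that is, $\g+\Ad_a\f q=\g^\C$. So all the double cosets $\bar QaQ$ and $G_0aQ$ are open, and $\GG$ is connected.
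\end{proof}

When $\GG=G_0Q$, any $\GG$-conjugate of $\f q$ is the subalgebra attached to another base point of $M$. Fix a Levi decomposition $\g=\f s\ltimes\f r$ and a Cartan decomposition $\f s=\f s_+\oplus\f s_-$, with involution $\vartheta$. Let $\mathbf S\subseteq\GG$ be the group of $\f s^\C$. The subgroup $U$ with Lie algebra $\f u=\f s_+\oplus i\f s_-$ is simply connected and maximal compact in $\GG$.

\begin{prop}\label{levifactor}
If $\phi(\g^1)=0$, then $\f s\subseteq\f k$ for a suitable base point.
\end{prop}
\begin{proof}
{\em Step 1: we may assume that $\f q$ contains a semisimple subalgebra $\f l$ with $\f l+\bar{\f l}=\f s^\C$ and $\vartheta\f l=\bar{\f l}$.} The argument is of the kind used by Onishchik \cite{On}. Let $\pi\colon\GG\to\mathbf S$ be the projection and let $A$ be the Zariski closure of $\pi(Q)$. After conjugating, $H=A\cap U$ is maximal compact in $A$. By Lemma \ref{factor}, $\mathbf S=(\bar A\times A)/(\bar A\cap A)$. A quotient of two Lie groups with finitely many components has the homotopy type of the quotient of their maximal compact subgroups. Comparing top degrees in homology modulo $2$ gives
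$$
\dim U=2\dim H-d\leq2\dim H-\dim(\bar H\cap H),
$$
where $d$ is the dimension of a maximal compact subgroup of $\bar A\cap A$. So $\bar H\times H$ is transitive on $U$. The orbit space of its semisimple part is a torus, over which $U$ fibres with connected fibres. As $U$ is simply connected, this torus is a point. Thus $\f l=[\f h,\f h]^\C$ satisfies $\f l+\bar{\f l}=\f s^\C$. Also $\vartheta\f l=\bar{\f l}$, because $\vartheta$ agrees with complex conjugation on $\f u$.

A linear Lie algebra and its algebraic hull have the same derived algebra, so $\f l\subseteq\pi(\f q)$. By the Levi--Malcev theorem, applied to $\f l\ltimes\f r^\C$, a further conjugation by $\ker\pi$ gives $\f l\subseteq\f q$.

\smallskip
{\em Step 2: $\f q\cap\f s^\C=\f l$.} Put $\f k'=\f k\cap\f s$. Since $\f s^\C=\f s+\f l$, we have $\f q\cap\f s^\C=\f k'+\f l$. Let $K',L\subseteq\mathbf S$ be the connected subgroups of $\f k',\f l$. The variety $\mathbf S/L$ is affine, and the $K'$-orbit of its base point is a complex submanifold. The closure of $K'$ is compact. Its orbit is therefore a compact union of translates of this submanifold. The maximum principle, applied to a strictly plurisubharmonic function, shows that the submanifold is a point. So $\f k'\subseteq\f l$.

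\smallskip
{\em Step 3: the orbit of $\f s$ is a point.} By Step 2 this orbit is a complex submanifold of $M$. Let $M'$ be its universal cover, with the induced pluriclosed form $\omega$. The isotropy algebra $\f k'=\f l\cap\f s$ is $\vartheta$-stable and contained in $\f k$, so $\f k'\subseteq\f s_+$. Let $\f m_+$ be its orthogonal complement in $\f s_+$ for the Killing form $\kappa_{\f s}$ of $\f s$. Since $\vartheta\f l=\bar{\f l}$, the complex structure $J$ of $M'$ exchanges $\f m_+$ and $\f s_-$.

Let $a\in\f s_-$. The element $Ja+ia$ of the semisimple algebra $\f l$ acts with zero trace on $\f s^\C/\f l\cong\f m_+^\C$. This action is
$$
y\mapsto[Ja,y]_{\f m_+}-J[a,y],
$$
and the first summand is skew-symmetric. If $\{b_i\}$ is a $\kappa_{\f s}$-orthonormal basis of $\f s_-$, we get
$$
0=\tr(J\ad_a|_{\f m_+})=\tr(\ad_aJ|_{\f s_-})=\kappa_{\f s}\Big(a,\sum[Jb_i,b_i]\Big).
$$
So $\sum[Jb_i,b_i]=0$. Let $\omega_0$ be the invariant metric on $M'$ with orthonormal basis $\{b_i,Jb_i\}$. Then $\tr_{\omega_0}d\beta=0$ for every invariant $1$-form $\beta$.

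We now use an argument of Kwong \cite{Kw}. The positive forms $\omega+(d\beta)^{1,1}$, with $\beta$ invariant, are pluriclosed and have the same $\omega_0$-trace. So they form a bounded set, and the volume attains its maximum at one of them, say $\omega_*$. Then $\tr_{\omega_*}d\beta=0$ for all invariant $\beta$. Since $\f s$ is unimodular, this means that $\omega_*$ is balanced. A balanced pluriclosed metric is K\"ahler \cite{AI}.

By Whitehead's lemma, $\omega_*=\kappa_{\f s}(z_0,[\cdot,\cdot])$ for some $z_0\in\f s$. As $z_0$ lies in the kernel of this form, $z_0\in\f k'\subseteq\f s_+$. For $a\in\f s_-$ we have $[a,Ja]\in\f s_-$, so $\omega_*(a,Ja)=0$. Therefore $\f s_-=0$, $\f m_+=0$ and $\f s=\f k'$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main2}$]
We first claim that each of (i), (ii) gives $\GG=G_0Q$ and, for a suitable base point, $\f s\subseteq\f k$. For (i) this has just been proved. Assume (ii). On $\C^n$ every holomorphic vector field which is complete in real time is complete in complex time \cite{Fo}. By Palais' theorem \cite{Pa}, the action of $\g$ extends to a holomorphic action of $\GG$. Thus $M=\GG/\bar Q$ and $\GG=G_0\bar Q=G_0Q$. Since $M$ is contractible, $\bar Q$ contains a maximal compact subgroup of $\GG$. After changing the base point, $U\subseteq\bar Q$, and so $\f s\subseteq\g\cap\bar{\f q}=\f k$.

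Now $\g=\f r+\f k$. The ideal $[\g,\f r]$ lies in the kernel of $\kappa$, so it meets $\f k$ trivially. Choose a complement $\f r_0\supseteq[\g,\f r]$ of $\f k\cap\f r$ in $\f r$. Then $\g=\f r_0\rtimes\f k$, and we may take $\f m=\f r_0$. So $\f r_0$ is a solvable pluriclosed Lie algebra on which $K$ acts by automorphisms. It is complete: $\g\cap\Ad_a\bar{\f q}$ is a $G$-conjugate of $\f k$, and so it meets $\f r_0$ trivially.

Apply Proposition \ref{fibre} to $\f r_0$ and $K$. Let $N$ be the simply connected group of $\f n$, and let $C$ be the compact group generated by $K$ and the torus. The map
$$
x+k\mapsto x+D_x+\ad_k,\qquad x\in\f r_0,\ k\in\f k,
$$
is a homomorphism from $\g$ to the Lie algebra of $N\rtimes C$. It makes the universal cover of $G$ act transitively on $N$, with isotropy algebra $\f k$ and with the given complex structure at the base point. Since $M$ and $N$ are simply connected, (iii) follows.

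Conversely, assume (iii). All adjoint maps in the Lie algebra of $N\rtimes C$ have purely imaginary spectrum, so $G$ is unimodular. The center of $\f n$ is $J$-invariant, so $J\ad_x$ is nilpotent for $x\in\f n$. Thus $\phi=0$ on $\f n$, and $\rho=0$. By Lemma \ref{factor}, $\f n$ is complete, so $N\cong\C^n$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{algebra}$]
(a) The conditions are clearly necessary. If they hold, \eqref{chi} gives $\phi(\g^{1,0})=0$, hence $\phi=0$. By Lemma \ref{factor} and Proposition \ref{levifactor}, with $K$ trivial, $\g$ is solvable and complete. Let $z$ be as in Lemma \ref{grading}. The map $\ad_z$ is nilpotent on $\g^{1,0}$, so $D_z$ vanishes there. The proof of Proposition \ref{fibre} shows that distinct roots differ on $\g^{1,0}$, hence at $z$. Therefore $\g^{1,0}\subseteq\g_0$ and, by conjugation, $\g^\C=\g_0$. So $\g$ is nilpotent, and it is $2$-step by \cite{AN}.

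(b) Since $J$ is abelian, $\g^1$ is abelian (see \cite{FTV}), and the maps $\ad_y|_{\g^1}$ commute. So $xy=[Jx,y]$ is a commutative associative product on $\f a=\g^1$. The identity
$$
|[x,y]|^2+|[x,Jy]|^2=g([x,Jx],[y,Jy])
$$
of \cite[Corollary 2.4]{FTV} gives $|xy|^2=g(x^2,y^2)$ on $\f a$.

Suppose that $\f a$ is not nilpotent, and let $e$ be a primitive idempotent. For $x$ in the local algebra $e\f a$ we have $|x|^2=g(x^2,e)$. This excludes both $x^2=0$ with $x\neq0$, and $x^2=-e$. Hence $e\f a=\R e$. As $e\f a=\ad_{Je}\g^1$ is an ideal of $\g$ and $[y,Je]=-[Jy,e]$, the span of $e,Je$ is an ideal isomorphic to $\f{aff}(\R)$. This algebra has no center and only inner derivations. So $\g$ is the direct sum of this ideal and its centralizer, which is $J$-invariant.

Splitting off such factors, we may assume that $\f a$ is nilpotent. Then $\phi(x)=-\tr\ad_{Jx}=0$ for $x\in\g^1$. By Lemma \ref{factor} and Proposition \ref{fibre}, $\g$ is unimodular, and (a) applies.
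\end{proof}

\begin{proof}[Proof of Corollary $\ref{compact}$]
Let $G$ be the identity component of the group of holomorphic isometries of the universal cover $M$. It has finite index in that group. The three conditions are unaffected by finite covers, so we may assume $Y=\Gamma\backslash G/K$ with $\Gamma$ a cocompact lattice. Then $G$ is unimodular. Averaging over $\Gamma\backslash G$ commutes with $\del$ and $\delbar$ and preserves positivity (see \cite[Appendix A]{Kw}). So $M$ has an invariant pluriclosed metric, and the first Bott--Chern class vanishes if and only if $\rho=0$. By Theorem \ref{main2}, the first two conditions are equivalent, and they make $\Gamma$ a cocompact discrete subgroup of $N\rtimes C$. By Auslander's theorem \cite{Au}, $\Gamma\cap N$ has finite index in $\Gamma$ and is a lattice in $N$. Conversely, a pluriclosed nilmanifold is covered by $\C^n$, by the end of the proof of Theorem \ref{main2}.
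\end{proof}

\section{Proof of Theorem \ref{main3}}

Let $\f H_m$ be the space of symmetric complex $m\times m$ matrices $Z=X+iY$ with $Y>0$. Let $S$ be the group of maps $Z\mapsto AZA^t+P$, where $A$ is real upper triangular with positive diagonal entries $a_1,\dots,a_m$ and $P$ is real symmetric. It is the Iwasawa subgroup of ${\rm Sp}(2m,\R)$ and acts simply transitively on $\f H_m$. Let it act on triples of vectors in $\R^m$ by
$$
(\tilde q,p,q)\mapsto(A^{-t}\tilde q,\ Ap-PA^{-t}q,\ A^{-t}q).
$$
For $1\leq j\leq m$ the coordinates $\tilde q_1,\dots,\tilde q_j,p_{j+1},\dots,p_m,q_1,\dots,q_m$ define a quotient module $V_j$. We take
$$
G=S\ltimes(V_1\oplus\dots\oplus V_m).
$$

This group is completely solvable. The determinant of $(A,P)$ on $V_j$ is $(a_1\cdots a_j)^{-2}$, and on the Lie algebra of $S$ it is $\prod a_i^{2(m-i+1)}$. So $G$ is unimodular. Its nilradical contains a maximal unipotent subgroup of ${\rm Sp}(2m,\R)$, whose nilpotency step is $2m-1$ and whose derived length tends to infinity with $m$. It remains to construct the pluriclosed structure.

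Fix $Z$. A vector $w\in\C^m$ determines $\tilde q=\re w$, $q=\im w$ and $p=Y\tilde q-Xq$, and hence a point of $V_j$. We have $p+Zq=Yw$, and the principal minors of $Y$ are nonzero. So this is a real isomorphism $\C^m\to V_j$, and the functions
$$
Z_{ab},\qquad w_a=\tilde q_a+iq_a\ \ (a\leq j),\qquad (p+Zq)_b\ \ (b>j)
$$
form a coordinate system on $\f H_m\times V_j$. Declare them holomorphic. Then $S\ltimes V_j$ acts holomorphically, the slices $\f H_m\times\{v\}$ are complex submanifolds, and $w$ is a complex linear coordinate on each $\{Z\}\times V_j$. Under $S$ it transforms by $w\mapsto A^{-t}w$, so $\bar w^tYw$ is an invariant Hermitian metric on these fibres.

On $\f H_m\times V_j$ consider
$$
\Theta_j=\sum_{b>j}dp_b\wedge dq_b+\im\sum_{a\leq j}\sum_{b=1}^mZ_{ab}\,dw_a\wedge dq_b.
$$
The first sum is closed. The $(1,1)$-part of $Z_{ab}\,dw_a\wedge dq_b$ is $Z_{ab}\,dw_a\wedge\delbar q_b$, which is $\delbar$-closed. Hence $\del\delbar\Theta_j^{1,1}=0$. The slices $\f H_m\times\{v\}$ lie in the kernel of $\Theta_j^{1,1}$. On a vertical vector $v$ with coordinate $w$ we find
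$$
\Theta_j(v,Jv)=\sum_{b>j}\sum_a\im(Z_{ab}w_b\bar w_a)+\sum_{a\leq j}\sum_b\im(Z_{ab}w_a\bar w_b)=\bar w^tYw.
$$
So $\Theta_j^{1,1}$ is invariant, semipositive, and positive along the fibres.

The group $G$ acts simply transitively on the fibre product of the manifolds $\f H_m\times V_j$ over $\f H_m$. Adding the Bergman form of $\f H_m$ to $\sum_j\Theta_j^{1,1}$ gives an invariant pluriclosed metric on it. \qed

\begin{rem}{\rm
In these examples the base $B$ of Theorem \ref{main} is $\f H_m$. We do not claim that they admit lattices. We also leave open the extension of Theorem \ref{main} to non-solvable groups, where compact factors must be allowed in the fibre. For such groups only Theorem \ref{main2} is proved here.
}\end{rem}

\end{document}
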